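\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\sg}{\operatorname{SG}}
\newcommand{\mg}{\operatorname{MG}}
\newcommand{\csg}{\operatorname{CSG}}
\newcommand{\cmg}{\operatorname{CMG}}

\title{A short proof of the asymptotic expansion for connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Panafieu's complete asymptotic expansion for the number of connected graphs whose excess is proportional to their number of vertices.
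The generating function of multigraphs is multiplied by a copy of itself in which both variables change sign.
The coefficients of the product are explicit $n$th powers, and the problem reduces to a saddle-point integral in one variable.
The proof also covers connected multigraphs, and gives a finite formula for each coefficient of the expansion.

\noindent \textbf{keywords.} connected graphs, asymptotic expansion, generating functions, saddle-point method
\end{abstract}

\section{Introduction}

Let $\csg_{n,k}$ count the connected simple graphs on the vertex set $\{1,\ldots,n\}$ that have $n+k$ edges.
The integer $k$ is their \emph{excess}.
We study this number when the ratio $\alpha = k/n$ stays in a compact interval of $\reals_{>0}$.

\subsection{Related works}

We go through the known results by increasing excess.
Cayley's formula counts trees, for which $k=-1$.
The range $k = o(n^{1/3})$ is due to \cite{W80}.
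For fixed $k$, \cite{FSS04} obtained an expansion to all orders, by giving the edges a negative weight so that the generating function of graphs converges.

The leading term for general $k$ was found by \cite{BCM90}.
\cite{PW05} proved it again by counting $2$-cores, and \cite{HS06} by studying a conditioned random walk.
\cite{CMS07} approached the problem through the giant component of a larger random graph.
\cite{AV26} have used the same idea to find the exponential growth rate for graphs with several types of vertices.
A closely related quantity is the probability that a random graph with independent edges, of probability $1-e^{-x/n}$, is connected.
\cite{St70} showed that it is equivalent to
\begin{equation} \label{eq:stepanov}
    \Big(1 - \frac{x}{e^x-1}\Big) (1-e^{-x})^n,
\end{equation}
and \cite{CS25} study it with random walks.

For linear excess, the expansion to all orders is the main theorem of \cite{dP19}.
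His proof is the only one we know, and his article is the closest to the present one.

\subsection{Motivations and contributions}

Our purpose is a simpler proof of that theorem, restated here as Theorem~\ref{th:csg}.
It reads
\[
    \csg_{n,k} = D_{n,k} \left( c_0 + c_1 k^{-1} + \cdots + c_{d-1} k^{-(d-1)} + \bigO(k^{-d}) \right),
\]
uniformly in $\alpha$, where $D_{n,k}$ is explicit and the $c_r$ are computable smooth functions of $\alpha$.

The original proof removes trees and unicycles, reduces the remaining graphs to their cores, and eliminates loops and double edges by an inclusion-exclusion over ``patchworks''.
It then needs a composition theorem for factorially divergent series, and a saddle-point method in two variables based on a parameterized Morse lemma.
None of those tools is used here, nor any of the probabilistic limit theorems used for the leading term.
We start instead from the identity
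\begin{equation} \label{eq:key}
    \bigg( \sum_{n \geq 0} e^{t n^2/2} \frac{z^n}{n!} \bigg)
    \bigg( \sum_{n \geq 0} e^{-t n^2/2} \frac{(-z)^n}{n!} \bigg)
    =
    \sum_{n \geq 0} \big(2 \sinh(nt/2)\big)^n \frac{z^n}{n!},
\end{equation}
which is an instance of the binomial theorem.
Three short lemmas turn it into an estimate for the generating function of connected multigraphs on $n$ vertices, and the ordinary Laplace method finishes the proof.
Simple graphs cost one change of variable.
The formulas are shorter as well: $c_1$ fits in a few lines.

We are not aware of an earlier use of~\eqref{eq:key} for this problem.
It was suggested by the factor $(1-(1-p)^n)^{n-1}$ in the exact formula of \cite{HS06}, and its second series is the one with negative edge weights exploited by \cite{FSS04}.
The other ingredients are classical.
Lemma~\ref{th:tree} is the tree inequality of \cite{Pe67}, in the complex form found in \cite{So01}, and we prove it from the recurrence of \cite{MR68}.
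Lemma~\ref{th:truncation} follows the principle of \cite{Be75} that one large part dominates a composition.
Both are proved in full.

\subsection{Structure of the article}

Section~\ref{sec:models} fixes the notation and explains the plan.
Section~\ref{sec:cmg} contains the main argument, and ends with the expansion for multigraphs.
Section~\ref{sec:csg} deduces the expansion for graphs.
For completeness, Appendix~\ref{sec:saddle} proves the version of the Laplace method that we use.
Appendix~\ref{sec:computation} puts the coefficients in finite form and evaluates $c_1$.

\subsection{Analytic combinatorics}

Besides Cauchy's formula and inequalities, we take the following facts from \cite{FS09}.
\begin{itemize}
\item
If labeled objects are sets of connected components, the exponential generating function of the connected ones is the logarithm of that of all objects.
\item
The tree function $T(z) = \sum_{n \geq 1} n^{n-1} z^n/n!$ satisfies, for $|z|<1/e$,
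\[
    T(z) = z e^{T(z)}, \qquad
    |T(z)| < 1, \qquad
    \frac{1}{1-T(z)} = 1 + zT'(z) = \sum_{n \geq 0} \frac{n^n}{n!} z^n.
\]
Moreover, $T(\tau e^{-\tau}) = \tau$ for $0 \leq \tau < 1$.
\item
We have $n^n/n! \leq e^n$, and $n!\, e^n n^{-n} (2\pi n)^{-1/2}$ has the complete asymptotic expansion $S(1/n)$, where $S(\eps) = 1 + \eps/12 + \cdots$ is Stirling's series.
\end{itemize}

\section{Models and outline of the method} \label{sec:models}

\subsection{Notations}

We write $[z^n] F(z)$ for the coefficient of $z^n$ in $F$.
The central function of the proof is
\[
    s(x) = \frac{\sinh(x/2)}{x/2} = 1 + \frac{x^2}{24} + \cdots.
\]
It has no zero for $|x| < 2\pi$ or $\Real x > 0$, and there $\log s$ denotes the branch that is real on the real axis.
The coefficients of $s$ are nonnegative.
Hence $s$ increases on $\reals_{\geq 0}$, and
\begin{equation} \label{eq:s_bound}
    |s(x)| \leq s(|x|), \quad \text{with strict inequality if $x$ is not real,}
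\end{equation}
because the terms $1$ and $x^2/24$ then have different arguments.

For $\lambda > 0$, set $\kappa_p = (\lambda \partial_\lambda)^p \log s(\lambda)$ and $\kappa = \kappa_2$.
The number $\kappa$ is positive, being the variance of the distribution with masses $\lambda^q [x^q] s(x) / s(\lambda)$, $q \geq 0$.
Thus $\kappa_1 = \frac{\lambda}{2}\coth\frac{\lambda}{2} - 1$ has a positive derivative, and it increases from $0$ to $+\infty$.
The equation $\kappa_1 = \alpha$, that is
\begin{equation} \label{eq:lambda}
    \frac{\lambda}{2} \frac{e^\lambda+1}{e^\lambda-1} = \alpha + 1,
\end{equation}
therefore defines an analytic diffeomorphism $\alpha \mapsto \lambda$ of $\reals_{>0}$.
From now on, $\alpha$ and $\lambda$ are always related in this way.
The relation $\coth^2 - 1 = \sinh^{-2}$ gives
\[
    s(\lambda)^{-2} = (\alpha+1)^2 - \lambda^2/4,
    \qquad
    \kappa = \lambda^2/4 - \alpha^2 - \alpha.
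\]
We also set
\[
    \zeta = \frac{e^{-\alpha-1}}{s(\lambda)},
    \qquad
    \tau = \frac{\lambda}{e^\lambda-1} = \frac{e^{-\lambda/2}}{s(\lambda)} = \alpha + 1 - \frac{\lambda}{2}.
\]
Since $0 < \tau < 1$ and $\tau e^{-\tau} = \zeta$, we have $\zeta < 1/e$ and $T(\zeta) = \tau$.

Fix a compact interval $\mK \subset \reals_{>0}$.
Fix also an open interval $\Lambda$, with compact closure in $\reals_{>0}$, that contains $\lambda$ for every $\alpha \in \mK$.
Put $\sigma = s(3\lambda/4)$.
By compactness, there is $\rho < 1$ such that
\begin{equation} \label{eq:rho}
    1 \leq s(\lambda/2) \leq \rho \sigma
    \quad \text{and} \quad
    \sigma \leq \rho\, s(\lambda)
    \qquad \text{for all } \lambda \in \Lambda.
\end{equation}
Implied constants may depend on $\mK$, $\Lambda$, the order $d$ of the expansion, and the functions fixed in a statement, but on nothing else.

\subsection{Graph and multigraph models}

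All series in $z$ below are formal, and their coefficients are entire functions of the other variable.
With $w$ marking edges, simple graphs and connected simple graphs have the generating functions
\[
    \sg(z,w) = \sum_{n \geq 0} (1+w)^{\binom{n}{2}} \frac{z^n}{n!},
    \qquad
    \log \sg(z,w) = \sum_{n \geq 1} C_n(w) \frac{z^n}{n!},
\]
so that $\csg_{n,k} = [w^{n+k}] C_n(w)$.

As in \cite{dP19}, a multigraph has labeled vertices and labeled oriented edges, and may have loops and multiple edges.
There are $n^{2m}$ multigraphs with $n$ vertices and $m$ edges.
Giving each the weight $\frac{t^m}{2^m m!} \frac{z^n}{n!}$ leads to
\[
    \mg(z,t) = \sum_{n \geq 0} e^{t n^2/2} \frac{z^n}{n!},
    \qquad
    \log \mg(z,t) = \sum_{n \geq 1} M_n(t) \frac{z^n}{n!}.
\]
The number of connected multigraphs of excess $k$ on $n$ vertices is thus $\cmg_{n,k} = 2^{n+k} (n+k)!\, [t^{n+k}] M_n(t)$.
Comparing coefficients gives the classical relation $\mg(z,t) = \sg(z e^{t/2}, e^t-1)$, so
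\begin{equation} \label{eq:link}
    M_n(t) = e^{nt/2}\, C_n(e^t-1).
\end{equation}

\subsection{Outline of the method}

\paragraph{The scale.}
Both $\cmg_{n,k}$ and $\csg_{n,k}$ are Cauchy integrals involving $M_n(t)$.
We evaluate them on the circle $t = x/n$, $|x| = \lambda$, so we need $M_n(x/n)$ to all orders on this circle.

\paragraph{Removing the cancellations.}
Most sparse multigraphs are disconnected, so the expansion of $\log \mg$ contains exponentially large cancellations.
Identity~\eqref{eq:key} performs them exactly.
For $t = \lambda/n$, the $n$th coefficient of the product turns out to have the same order as the $n$th coefficient of its logarithm, and crude bounds are enough to relate the two.

\paragraph{Separating the two factors.}
This logarithm gives only the combination $M_n(t) + (-1)^n M_n(-t)$.
However, one of the numbers $t$ and $-t$ has a nonpositive real part.
The corresponding term is bounded by a count of trees, which is exponentially smaller than the main term.

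\section{Connected multigraphs with large excess} \label{sec:cmg}

We rescale the right-hand side of~\eqref{eq:key}, and name the coefficients of its reciprocal:
\[
    a_j(t) = \frac{j^j}{j!} s(jt)^j,
    \qquad
    A(z,t) = \sum_{j \geq 0} a_j(t) z^j,
    \qquad
    \frac{1}{A(z,t)} = \sum_{j \geq 0} b_j(t) z^j.
\]
Since $a_0 = 1$, the $b_j$ are entire.
Observe that $1/A(z,0) = 1 - T(z)$.

\begin{lemma} \label{th:reflection}
For all $n \geq 1$ and $t \in \complex$,
\[
    M_n(t) + (-1)^n M_n(-t) = n!\, t^n\, [z^n] \log A(z,t).
\]
\end{lemma}

\begin{proof}
As $(n-j)^2 - j^2 = n(n-j) - nj$, we have
\[
    n!\, [z^n] \mg(z,t) \mg(-z,-t)
    = \sum_{j=0}^n \binom{n}{j} \big(e^{nt/2}\big)^{n-j} \big(-e^{-nt/2}\big)^j
    = \big(2 \sinh(nt/2)\big)^n.
\]
This proves~\eqref{eq:key}, which says that $\mg(z,t) \mg(-z,-t) = A(tz,t)$.
Now take logarithms.
\end{proof}

The next lemma will discard one of the two terms on the left.

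\begin{lemma}[Penrose's inequality] \label{th:tree}
If $\Real t \leq 0$, then $|M_n(t)| \leq n^{n-2} |t|^{n-1}$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
Termwise differentiation gives $\partial_z \mg(z,t) = e^{t/2} \mg(z e^t, t)$.
After division by $\mg(z,t)$, this becomes
\[
    M_{n+1}(t) = e^{t/2}\, n!\, [z^n] \exp \bigg( \sum_{j=1}^n (e^{jt}-1) M_j(t) \frac{z^j}{j!} \bigg)
    \qquad (n \geq 0).
\]
When $\Real t \leq 0$, we have $|e^{t/2}| \leq 1$ and $|e^{jt}-1| \leq j|t|$.
By induction,
\[
    |M_{n+1}(t)| \leq n!\, [z^n] e^{T(|t| z)} = (n+1)^{n-1} |t|^n. \qedhere
\]
\end{proof}

To extract the $n$th coefficient of $\log A$, we cut $A$ at degree $n/2$.
The lower part is close to $1/(1-T(z))$, and the upper part can only contribute linearly.

\begin{lemma} \label{th:truncation}
There is an integer $N_0 \geq 1$ such that, for all $\lambda \in \Lambda$, all integers $N \geq N_0$ and all complex $|t| \leq \lambda/(2N)$,
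\begin{align*}
    |b_j(t)| &\leq 4 (e\sigma)^j && \text{for } 0 \leq j \leq N, \\
    [z^n] \log A(z,t) &= \sum_{0 \leq j < n/2} b_j(t)\, a_{n-j}(t) + \bigO\big((e\sigma)^n\big) && \text{for } n \in \{2N, 2N+1\}.
\end{align*}
\end{lemma}

\begin{proof}
Consider the polynomial $L(z) = \sum_{j \leq N} a_j(t) z^j$ on the disk $|z| \leq 1/(e\sigma)$.
For $j \leq N$, the bounds~\eqref{eq:s_bound} and~\eqref{eq:rho} give $|a_j(t) z^j| \leq (s(j|t|)/\sigma)^j \leq \rho^j$.
Hence $|L(z)| \leq 1/(1-\rho)$.
Since $s^j - 1$ has nonnegative coefficients, we also have
\[
    \Big| L(z) - \frac{1}{1-T(z)} \Big|
    \leq \sum_{j \leq N} \frac{s(j|t|)^j - 1}{\sigma^j} + \sum_{j > N} \rho^j.
\]
On the right, the term of index $j$ is at most $\rho^j$.
For fixed $j$, it tends to $0$ as $N \to \infty$, uniformly in $\lambda$ and $t$.
So the right-hand side is at most $1/4$ for all $N$ beyond some $N_0$.
Now $|T(z)| < 1$ implies $\Real \frac{1}{1-T(z)} > 1/2$, and therefore $\Real L(z) \geq 1/4$.
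Thus $1/L$ and $\log L$ are analytic and uniformly bounded on the disk, and Cauchy's inequalities give
\[
    \big| [z^j] L(z)^{-1} \big| \leq 4 (e\sigma)^j,
    \qquad
    [z^n] \log L(z) = \bigO\big((e\sigma)^n\big).
\]
Finally, $A - L$ is divisible by $z^{N+1}$, so
\[
    \frac{1}{A} \equiv \frac{1}{L} \pmod{z^{N+1}},
    \qquad
    \log A \equiv \log L + \frac{A-L}{L} \pmod{z^{2N+2}}.
\]
Both claims follow by extracting coefficients.
\end{proof}

We can now estimate $M_n(x/n)$ on the whole circle $|x| = \lambda$.

\begin{proposition} \label{th:circle}
There are $\delta \in (0,1/4]$ and bounded analytic functions $H_0, H_1, \ldots$ on
$U = \{ \lambda e^{i\theta} \mid \lambda \in \Lambda,\ |\theta| < 2\delta \}$
with the following property.
For every $d \geq 1$, uniformly for $x = \lambda e^{i\theta}$ with $\lambda \in \Lambda$ and $|\theta| \leq \pi$,
\[
    \frac{M_n(x/n)}{x^n}
    = \mathbf{1}_{|\theta| \leq \delta}\; s(x)^n \sum_{r=0}^{d-1} H_r(x) n^{-r}
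    + \bigO\big( s(\lambda)^n n^{-d} \big).
\]
Moreover, $H_0(\lambda) = 1 - \tau$.
\end{proposition}

\begin{proof}
Call a term \emph{negligible} if it is $\bigO(\eta^n s(\lambda)^n)$ for some constant $\eta < 1$.
By~\eqref{eq:rho}, this applies to bounded terms and to $\sqrt{n}\, \sigma^n$.

\smallskip \noindent \textbf{Reduction to a sum.}
If $|\theta| \geq \pi/2$, Lemma~\ref{th:tree} gives $|x^{-n} M_n(x/n)| \leq 1/(n\lambda)$, which is negligible.
Assume from now on that $|\theta| \leq \pi/2$.
The same bound then holds for $|x^{-n} M_n(-x/n)|$.
Apply Lemmas~\ref{th:reflection} and~\ref{th:truncation} with $t = x/n$ and $N = \lfloor n/2 \rfloor$.
Since $n!\, e^n / n^n = \bigO(\sqrt{n})$, they show that $x^{-n} M_n(x/n)$ equals, up to a negligible term,
\begin{equation} \label{eq:sum}
    \sum_{0 \leq j < n/2} \frac{n!}{n^n}\, b_j(x/n)\, a_{n-j}(x/n),
\end{equation}
and that the summand of index $j$ is
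\begin{equation} \label{eq:summand}
    \bigO\big( \sqrt{n}\, \sigma^j\, |s(x - jx/n)|^{n-j} \big).
\end{equation}

\smallskip \noindent \textbf{Away from the real axis.}
Whatever $\delta > 0$ is chosen below, compactness and~\eqref{eq:s_bound} provide $\eta \in [\rho,1)$ such that $|s(vx)| \leq \eta\, s(\lambda)$ for $1/2 \leq v \leq 1$ and $\delta \leq |\theta| \leq \pi/2$.
For those $\theta$, each term~\eqref{eq:summand} is $\bigO(\sqrt{n}\, \eta^n s(\lambda)^n)$, so the sum is negligible.

\smallskip \noindent \textbf{Near the real axis.}
Introduce
\[
    f(x,u) = (1-u) \log\big( (1-u)\, s(x-ux) \big),
    \qquad
    g(x,u) = \exp\Big( \frac{f(x,u) - f(x,0)}{u} \Big).
\]
Both are analytic near $\overline{\Lambda} \times \{0\}$, the singularity at $u=0$ being removable.
We have $\partial_u f(\lambda,0) = -\log s(\lambda) - 1 - \alpha$, so $g(\lambda,0) = \zeta$.
Because $e\, s(\lambda)\, \zeta = e^{-\alpha} < 1$, we can choose $\delta \leq 1/(4N_0)$ so small that $g$ is analytic and
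\begin{equation} \label{eq:g}
    (1+2\delta)\, |g(x,u)| \leq \frac{1}{e\, s(|x|)}
    \qquad \text{for } x \in U,\ |u| \leq 2\delta.
\end{equation}
For $x \in U$ and complex $|\eps| \leq 2\delta/(j+1)$, define the analytic function
\[
    h_j(x,\eps) = b_j(\eps x)\, g(x,j\eps)^j \prod_{0 \leq \ell < j} (1 - \ell \eps)
    = \sum_{r \geq 0} h_{j,r}(x) \eps^r.
\]
When $j + 1 \leq \delta n$, the summand of index $j$ in~\eqref{eq:sum} is exactly $s(x)^n h_j(x,1/n)$, because
\[
    \frac{n!}{n^n}\, a_{n-j}(x/n)
    = \frac{n!}{(n-j)!\, n^j}\, e^{n f(x,j/n)}
    = s(x)^n\, g(x,j/n)^j \prod_{0 \leq \ell < j} (1 - \ell/n).
\]
Lemma~\ref{th:truncation}, applied with $N = (j+1)N_0$, gives $|b_j(\eps x)| \leq 4 (e\sigma)^j$ on the domain of $h_j$.
With~\eqref{eq:g} and~\eqref{eq:rho}, we obtain $|h_j(x,\eps)| \leq 4\rho^j$ there.
By Cauchy's inequalities,
\[
    |h_{j,r}(x)| \leq 4 \rho^j \Big( \frac{j+1}{2\delta} \Big)^r.
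\]
It follows that the series
\begin{equation} \label{eq:H}
    H_r(x) = \sum_{j \geq 0} h_{j,r}(x)
\end{equation}
converges uniformly on $U$ to a bounded analytic function.
It also follows that, for $j+1 \leq \delta n$,
\[
    \Big| h_j(x,1/n) - \sum_{r=0}^{d-1} h_{j,r}(x) n^{-r} \Big|
    \leq 8 \rho^j \Big( \frac{j+1}{2\delta n} \Big)^d.
\]
Those errors sum over $j$ to $\bigO(n^{-d})$.
The remaining indices $j + 1 > \delta n$ make an exponentially small contribution to~\eqref{eq:H}.
Their contribution to~\eqref{eq:sum} is negligible, since~\eqref{eq:summand} is $\bigO(\sqrt{n}\, \rho^j s(\lambda)^n)$.
This proves the expansion.
Finally,
\[
    H_0(\lambda) = \sum_{j \geq 0} b_j(0) \zeta^j = 1 - T(\zeta) = 1 - \tau. \qedhere
\]
\end{proof}

For real $x > 0$, the connectivity probability in~\eqref{eq:stepanov} is $e^{-nx/2} M_n(x/n)$.
So the proposition extends Stepanov's formula to all orders, for $x$ in a compact interval of $\reals_{>0}$.
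It remains to integrate over the circle.
We use the standard Laplace method in the following form, proved in Appendix~\ref{sec:saddle}.

\begin{lemma} \label{th:laplace}
Let $G(x,\alpha)$ be analytic on $U \times \complex$, and write $x = \lambda e^{i\theta}$.
For every $d \geq 1$, uniformly for $\alpha = k/n$ in $\mK$,
\[
    \frac{1}{2\pi} \int_{-\delta}^{\delta} G(x,\alpha) \frac{s(x)^n}{x^k}\, d\theta
    = \frac{s(\lambda)^n}{\lambda^k \sqrt{2\pi\kappa n}}
    \bigg( \sum_{r=0}^{d-1} I_r(G)\, n^{-r} + \bigO(n^{-d}) \bigg),
\]
where, with $R(y) = \sum_{p \geq 3} \kappa_p y^p/p!$,
\[
    I_r(G) = \sum_{q=0}^{2r} \frac{(2r+2q-1)!!}{q!\, (-\kappa)^{r+q}}\, [y^{2r+2q}]\, G(\lambda e^y,\alpha) R(y)^q.
\]
In particular, $I_0(G) = G(\lambda,\alpha)$, and each $I_r(G)$ is a smooth function of $\alpha$.
\end{lemma}

Here $(2p-1)!! = (2p)!/(2^p p!)$.
We state the outcome with the normalization of \cite{dP19}, where the number $\lambda/(2\alpha)$ is called $B(\zeta,\lambda)$:
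\begin{equation} \label{eq:D}
    D_{n,k} = n!\, (2k-1)!!\, \frac{(\lambda/(2\alpha))^k}{2\pi k\, \zeta^n \lambda^{2k}}.
\end{equation}
The auxiliary factor $W$ in the next statement will serve for simple graphs.

\begin{proposition} \label{th:extraction}
Let $W(x,\eps,\alpha) = \sum_{q \geq 0} W_q(x,\alpha) \eps^q$ be analytic on $\{(x,\eps,\alpha) \in \complex^3 \mid |\eps x| < 2\pi\}$.
For every $d \geq 1$, uniformly for $\alpha = k/n$ in $\mK$,
\[
    [t^{n+k}]\, M_n(t)\, W(nt,1/n,\alpha)
    = D_{n,k} \bigg( \sum_{r=0}^{d-1} c_r k^{-r} + \bigO(k^{-d}) \bigg).
\]
The $c_r$ are smooth functions of $\alpha$, given by the identity of formal series in $\eps$
\begin{equation} \label{eq:c}
    \sum_{r \geq 0} c_r \Big(\frac{\eps}{\alpha}\Big)^r
    = \frac{\alpha}{\sqrt{2\kappa}}\,
    \frac{S(\eps/\alpha)}{S(\eps)\, S(\eps/(2\alpha))}
    \sum_{p,q,r \geq 0} I_r(H_p W_q)\, \eps^{p+q+r}.
\end{equation}
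In particular, $c_0 = W_0(\lambda,\alpha)\, \alpha (1-\tau) / \sqrt{2\kappa}$.
\end{proposition}

\begin{proof}
For large $n$, Cauchy's formula on the circle $t = x/n$, $x = \lambda e^{i\theta}$, expresses the coefficient as
\[
    \frac{n^{n+k}}{2\pi} \int_{-\pi}^{\pi} \frac{M_n(x/n)}{x^n}\, W(x,1/n,\alpha)\, \frac{d\theta}{x^k}.
\]
Insert Proposition~\ref{th:circle} and the Taylor expansion of $W$ in $\eps = 1/n$, both with $d+1$ terms.
This changes the integral by $\bigO(s(\lambda)^n \lambda^{-k} n^{-d-1})$.
Applying Lemma~\ref{th:laplace} to each product $H_p W_q$, we obtain
\[
    \frac{n^{n+k} s(\lambda)^n}{\lambda^k \sqrt{2\pi\kappa n}}
    \bigg( \sum_{p+q+r < d} I_r(H_p W_q)\, n^{-p-q-r} + \bigO(n^{-d}) \bigg).
\]
On the other hand, $\zeta^{-n} = e^{n+k} s(\lambda)^n$.
Stirling's formula for $n!$, $k!$ and $(2k)!$ thus shows that $D_{n,k}$ has the complete asymptotic expansion
\[
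    \frac{n^{n+k} s(\lambda)^n}{\lambda^k\, \alpha \sqrt{\pi n}}\,
    \frac{S(1/n)\, S(1/(2k))}{S(1/k)}.
\]
Dividing the first expansion by the second, with $1/n = \alpha/k$, concludes the proof.
\end{proof}

\begin{theorem} \label{th:cmg}
For every $d \geq 1$, uniformly for $\alpha = k/n$ in a compact interval of $\reals_{>0}$,
\[
    \cmg_{n,k} = 2^{n+k} (n+k)!\, D_{n,k} \bigg( \sum_{r=0}^{d-1} c_r k^{-r} + \bigO(k^{-d}) \bigg),
    \qquad
    c_0 = \frac{\alpha(\lambda/2-\alpha)}{\sqrt{\lambda^2/2 - 2\alpha^2 - 2\alpha}}.
\]
The $c_r$ are the smooth functions of $\alpha$ given by~\eqref{eq:c} with $W = 1$.
\end{theorem}

\begin{proof}
Take $W = 1$ in Proposition~\ref{th:extraction}, and use $1 - \tau = \lambda/2 - \alpha$ and $2\kappa = \lambda^2/2 - 2\alpha^2 - 2\alpha$.
\end{proof}

\section{Connected graphs with large excess} \label{sec:csg}

Relation~\eqref{eq:link} already accounts for loops and multiple edges, so simple graphs only require another choice of $W$.

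\begin{theorem} \label{th:csg}
Let $d \geq 1$, and let $\mK$ be a compact interval of $\reals_{>0}$.
As $n$ and $k$ tend to infinity, uniformly for $\alpha = k/n$ in $\mK$,
\[
    \csg_{n,k} = n!\, (2k-1)!!\, \frac{(\lambda/(2\alpha))^k}{2\pi k\, \zeta^n \lambda^{2k}}
    \bigg( \sum_{r=0}^{d-1} c_r k^{-r} + \bigO(k^{-d}) \bigg).
\]
Here $\lambda$ is the unique positive solution of~\eqref{eq:lambda}, and
\[
    \zeta = e^{-\alpha-1} \sqrt{(\alpha+1)^2 - (\lambda/2)^2},
    \qquad
    c_0 = e^{-\frac{\lambda}{2}(\alpha+2)} \frac{\alpha(\lambda/2-\alpha)}{\sqrt{\lambda^2/2 - 2\alpha^2 - 2\alpha}}.
\]
All the coefficients $c_r$ are given by~\eqref{eq:c} with
\begin{equation} \label{eq:W}
    W(x,\eps,\alpha) = \exp\Big( - (\alpha+2-\eps) \frac{x}{2} - (\alpha+1+\eps) \frac{\log s(\eps x)}{\eps} \Big).
\end{equation}
The quantities $\lambda$, $\zeta$ and $c_r$ depend smoothly on $\alpha$.
\end{theorem}

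\begin{proof}
Let $m = n+k$.
In Cauchy's formula on a small loop around the origin, substitute $w = e^t - 1 = t\, e^{t/2} s(t)$.
By~\eqref{eq:link},
\[
    \csg_{n,k}
    = \frac{1}{2\pi i} \oint \frac{C_n(w)}{w^{m+1}}\, dw
    = \frac{1}{2\pi i} \oint \frac{e^{-nt/2} M_n(t)\, e^t}{\big(t\, e^{t/2} s(t)\big)^{m+1}}\, dt
    = [t^m]\, M_n(t)\, e^{-(n+m-1)t/2}\, s(t)^{-m-1}.
\]
The factor that multiplies $M_n(t)$ is $W(nt,1/n,\alpha)$, with $W$ as in~\eqref{eq:W}.
Since $\log s(y)/y$ is analytic for $|y| < 2\pi$, the function $W$ is analytic for $|\eps x| < 2\pi$.
Proposition~\ref{th:extraction} applies, with $W_0(x,\alpha) = e^{-(\alpha+2)x/2}$.
The assertions on $\lambda$ and $\zeta$ were established in Section~\ref{sec:models}.
\end{proof}

\section{Conclusion}

Each factor in the asymptotics of connected graphs has a visible source in this proof.
The growth $s(\lambda)^n$ comes from the binomial theorem in~\eqref{eq:key}.
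The factor $1-\tau$ is the derivative of the logarithm at $A(\zeta,0)$.
The factor $e^{-\lambda(\alpha+2)/2}$, which distinguishes graphs from multigraphs, comes from the substitution $w = e^t-1$.
Like the theorem of \cite{dP19}, our estimates require $k/n$ to stay away from $0$ and $\infty$.
We have not examined whether~\eqref{eq:key} also gives a short proof in the whole range covered by \cite{BCM90}.

\appendix

\section{Saddle-point method} \label{sec:saddle}

The following argument is the textbook one.
We include it so that the uniformity in $\alpha$ can be checked.

\begin{proof}[Proof of Lemma~\ref{th:laplace}]
By~\eqref{eq:s_bound} and compactness, replacing $\delta$ with a smaller constant changes the integral by an exponentially small multiple of $s(\lambda)^n \lambda^{-k}$.
Write $y = i\theta$.
Since $\kappa_1 = k/n$, for small $\theta$ we have
\[
    \frac{s(x)^n}{x^k} = \frac{s(\lambda)^n}{\lambda^k}\, e^{-n\kappa\theta^2/2}\, e^{nR(y)}.
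\]
Uniformly in $\alpha$, we have $R(y) = \bigO(|\theta|^3)$ and $\kappa$ is bounded away from $0$.
So we may assume that $|R(y)| \leq \kappa\theta^2/4$ on $[-\delta,\delta]$.

Let $G_{q,\ell} = [y^\ell]\, G(\lambda e^y,\alpha) R(y)^q$, which vanishes for $\ell < 3q$.
Apply Taylor's formula first to the exponential, then to each product $G R^q$:
\[
    G(\lambda e^y,\alpha)\, e^{nR(y)}
    = \sum_{q < 2d} \frac{n^q}{q!} \sum_{\ell < 2d+2q} G_{q,\ell}\, y^\ell
    + \bigO\bigg( e^{n\kappa\theta^2/4} \sum_{q \leq 2d} n^q |\theta|^{2d+2q} \bigg).
\]
The integral of the error term against $e^{-n\kappa\theta^2/2}$ is $\bigO(n^{-d-1/2})$.
In the other terms, extending the integral to $\reals$ has an exponentially small effect.
Odd values of $\ell$ then contribute nothing, while
\[
    \frac{1}{2\pi} \int_{\reals} (i\theta)^{2p}\, e^{-n\kappa\theta^2/2}\, d\theta
    = \frac{(2p-1)!!}{(-\kappa n)^p \sqrt{2\pi\kappa n}}.
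\]
The terms of order $n^{-r-1/2}$ are those with $\ell = 2r+2q$, and $\ell \geq 3q$ forces $q \leq 2r$.
Collecting them gives $I_r(G)$.
\end{proof}

\section{Computation of the asymptotic expansion} \label{sec:computation}

Formula~\eqref{eq:c} expresses $c_r$ through finitely many derivatives of $H_0, \ldots, H_r$ at $\lambda$.
We first sum the series~\eqref{eq:H} that define those functions, then evaluate $c_1$.

\subsection{The functions $H_r$}

Taking logarithms shows that $g(\lambda,j\eps)^j \prod_{\ell<j} (1-\ell\eps) = \zeta^j Q(j,\eps)$, where
\[
    Q(j,\eps) = \exp \sum_{p \geq 1} \eps^p \bigg( j^{p+1} [u^{p+1}] f(\lambda,u) - \frac{1}{p} \sum_{0 \leq \ell < j} \ell^p \bigg).
\]
Each coefficient $[\eps^p] Q(j,\eps)$ is a polynomial in $j$, and so is $P_p(j) = [t^p] s(jt)^j$.
Multiplying the $j$th coefficient of a series by $j$ amounts to applying $z\partial_z$, which acts on functions of $T = T(z)$ as $\frac{T}{1-T} \partial_T$.
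We thus have the identities of formal series in $t$ and in $\eps$
\[
    A(z,t) = \sum_{p \geq 0} t^p\, P_p(z\partial_z) \frac{1}{1-T},
    \qquad
    \sum_{r \geq 0} H_r(\lambda) \eps^r = Q(z\partial_z,\eps)\, \frac{1}{A(z,\eps\lambda)} \bigg|_{T = \tau}.
\]
Before the evaluation at $T = \tau$, each coefficient on the right is a polynomial in $T$ and $1/(1-T)$, obtained in finitely many steps.
Its series in $z$ converges at $\zeta < 1/e$, which justifies the evaluation.

For example, $P_1 = 0$, and
\[
    2\, [u^2] f(\lambda,u) = \lambda \coth(\lambda/2) - s(\lambda)^{-2} = 1 + (1-\tau)(\lambda-1+\tau).
\]
Hence $[\eps]\, Q(j,\eps) = \frac{j}{2} + \frac{j^2}{2} (1-\tau)(\lambda-1+\tau)$.
The operators $z\partial_z$ and $(z\partial_z)^2$ send $1-T$ to $-T/(1-T)$ and $-T/(1-T)^3$, so
\[
    H_1(\lambda) = - \frac{\lambda\tau}{2(1-\tau)^2}.
\]

\subsection{The coefficient $c_1$}

For simple graphs, \eqref{eq:W} gives $W_1/W_0 = x/2 - (\alpha+1)x^2/24$.
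Differentiating $\kappa = \lambda^2/4 - \kappa_1^2 - \kappa_1$ gives
\[
    \kappa_3 = \lambda^2/2 - (2\alpha+1)\kappa,
    \qquad
    \kappa_4 = \lambda^2 - 2\kappa^2 - (2\alpha+1)\kappa_3.
\]
Let $v_p$ be the value of $(x\partial_x)^p (H_0 W_0) / (H_0 W_0)$ at $x = \lambda$.
With $\nu = (\alpha+2)\lambda/2$, we find
\[
    v_1 = \frac{\lambda/2 - \kappa}{1-\tau} - \nu,
    \qquad
    v_2 = \frac{\lambda/2 - \kappa_3 - \nu(\lambda - 2\kappa)}{1-\tau} + \nu^2 - \nu.
\]
The coefficient of $\eps$ in~\eqref{eq:c} then yields
\[
    \frac{c_1}{c_0} = \frac{1-2\alpha}{24}
    + \alpha \bigg(
    \frac{\lambda}{2} - \frac{(\alpha+1)\lambda^2}{24} - \frac{\lambda\tau}{2(1-\tau)^3}
    - \frac{v_2}{2\kappa} + \frac{4 v_1 \kappa_3 + \kappa_4}{8\kappa^2} - \frac{5\kappa_3^2}{24\kappa^3}
    \bigg).
\]
As a numerical check, take $n = k = 1000$, so that $\lambda \approx 3.830016$ and $c_1/c_0 \approx -9.1135$.
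One term of the expansion gives $1.5867 \cdot 10^{5651}$, and two terms give $1.5722 \cdot 10^{5651}$.
The exact count, tabulated by \cite{dP19}, is approximately $1.5722527 \cdot 10^{5651}$.

\end{document}
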